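\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ov}{\overline}
\renewcommand{\theenumi}{\alph{enumi}}

\title{Stably Triangular Actions of the Additive Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  An action of the additive group on $\CC^n$ is stably
  triangularizable if it becomes triangular, in suitable coordinates,
  after adding variables on which the group acts trivially. We prove
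  that an action on $\CC^3$ is stably triangularizable only if it is
  already triangularizable. So for every $n \ge 3$ there are actions
  on $\CC^n$ that are not stably triangularizable, and Nagata's
  automorphism, although stably tame, is not stably conjugate to a
  triangular automorphism. The theorem also covers actions that have
  the same fixed point scheme as a triangular action.
\end{abstract}

\maketitle

\section*{Introduction}

The most accessible actions of the additive group $\Ga$ on affine
space are the triangular ones, which change each coordinate by a
polynomial in the group parameter and the preceding coordinates. In
the plane every action is of this kind after a change of coordinates,
by a theorem of Rentschler~\cite{Rentschler}. Bass~\cite{Bass} found
an action on $\CC^3$, containing Nagata's automorphism, that cannot be
made triangular, and Popov~\cite{Popov87} extended this to all
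dimensions $n \ge 3$. Both arguments rest on the shape of the fixed
point set. Finer criteria were given by Freudenburg~\cite{Fr95},
Daigle~\cite{Daigle}, and El~Kahoui and Ouali~\cite{EO}.

Many obstructions in affine geometry disappear when variables are
added. Nagata's automorphism is wild (Shestakov and
Umirbaev~\cite{SU}), but Smith~\cite{Smith} showed that one more
variable makes it tame. By Berson, van den Essen and
Wright~\cite{BEW}, every automorphism of $\CC^3$ that fixes a
coordinate is stably tame. The recent counterexample to the
cancellation problem~\cite{OpenAI} yields a $\Ga$-action on $\CC^5$
that is not conjugate to a translation, but becomes so on $\CC^6$. If
birational changes of coordinates are allowed, then connected solvable
groups can always be made triangular after adding variables, as
Popov~\cite{Popov17} proved. So one is led to ask whether every
$\Ga$-action on affine space is \emph{stably} triangularizable by a
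polynomial change of coordinates, and if not, which ones are. Stable
triangularity appears among the open problems in the last chapter of
Freudenburg's book~\cite{Fr06}.

This paper answers the first question in the negative for all
$n \ge 3$, and settles the second one for $n = 3$: on $\CC^3$, adding
variables never helps. The precise statement, which includes an
explicit criterion, is Theorem~\ref{tMain}. For the examples of Bass
and Popov a short argument suffices (Proposition~\ref{pHessian}). It
is a variant of their fixed point argument and may well be known to
experts. The general case cannot be decided from the fixed points, as
Example~\ref{exLines} shows. Nor do the criteria
of~\cite{Daigle,EO} apply, since they concern coordinate systems of
$\CC^3$ itself. The difficulty is that a triangular coordinate system
of $\CC^{3+m}$ may mix the old and the new variables arbitrarily, and
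restricting it to $\CC^3$ gives only a redundant set of generators.

Section~\ref{sSlices} collects the known results that we use and
recalls, in terms of a local slice, a sufficient condition for an
action on $\CC^3$ to be triangularizable.

Section~\ref{sFlags} studies the chain of subalgebras given by a
triangular coordinate system. It shows that a stably triangularizable
action on $\CC^3$ either has an obvious triangular form, or preserves
the fibers of a coordinate and degenerates only on finitely many of
them.

Section~\ref{sFibers} treats these fibers and contains the main new
argument. We locate the step at which the chain leaves the algebra
generated by the invariants and a local slice. This step produces an
identity between composite polynomials in one variable, and
ramification at infinity then forces the condition from
Section~\ref{sSlices}. The last section states the main theorem and
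gives examples.

\section{Local slices} \label{sSlices}

We work over $\CC$. A $\Ga$-action on $\Spec(R)$ is given by a locally
nilpotent derivation $D$ of the $\CC$-algebra $R$, and $\ker(D)$ is
the invariant ring. A \emph{coordinate} of a polynomial ring is a
member of an algebraically independent generating set.

\begin{defi} \label{dTriangular}
  A derivation $D$ of $R = \CC[x_1,\ldots,x_n]$ is
  \textbf{triangularizable} if there are $X_1,\ldots,X_n$ with
  $R = \CC[X_1,\ldots,X_n]$ and $D(X_i) \in \CC[X_1,\ldots,X_{i-1}]$
  for all~$i$. It is \textbf{stably triangularizable} if for some
  $m \ge 0$ its extension to $R[t_1,\ldots,t_m]$ by $D(t_i) = 0$ is
  triangularizable.
\end{defi}

A subring of a domain is \emph{factorially closed} if it contains all
divisors of its nonzero elements. For example, a domain is factorially
closed in every polynomial ring over it. We need the following basic
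facts about a nonzero locally nilpotent derivation $D$ of a
$\CC$-domain $R$, for which we refer to~\cite[Chapters~1
and~2]{Fr06}. The kernel $A$ of $D$ is factorially closed. There is a
\emph{local slice}, i.e., an element $r \in R$ such that $c := D(r)$
is a nonzero element of $A$. Every local slice is transcendental over
$A$ and satisfies
\begin{equation} \label{eqSlice}
  R_c = A_c[r]
\end{equation}
(see also~\cite[Section~1]{Kemper}). If $R$ is a polynomial ring, then
$D = h \delta$, where $h \in A$ and $\delta$ is locally nilpotent and
\emph{irreducible}. The latter means that $\delta(R)$ is not contained
in a proper principal ideal.

The deeper results that enter our proof are the following.

\begin{theorem} \label{tKnown}
  Let $\delta$ be a nonzero locally nilpotent derivation of
  $B = \CC[x,y,z]$ with kernel $A$.
  \begin{enumerate}
  \item \label{kMiyanishi} \textup{(Miyanishi~\cite{Miyanishi})} $A$
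    is a polynomial ring in two variables.
  \item \label{kPlinth} \textup{(Bonnet~\cite{Bonnet}, Daigle and
      Kaliman~\cite{DK})} The ideal $A \cap \delta(B)$ of $A$ is
    principal.
  \item \label{kFree} \textup{(Kaliman~\cite{Kaliman04})} If the
    vector field $\delta$ has no zeros, then $1 \in \delta(B)$.
  \item \label{kVariable} \textup{(Kaliman~\cite{Kaliman02})} An
    element of $B$ whose general fibers are isomorphic to $\CC^2$ is a
    coordinate.
  \item \label{kAMS} \textup{(Abhyankar and Moh~\cite{AM},
      Suzuki~\cite{Suzuki})} A closed curve in $\CC^2$ that is
    isomorphic to $\CC$ is the zero set of a coordinate.
  \item \label{kRentschler} \textup{(Rentschler~\cite{Rentschler})}
    The kernel of a nonzero locally nilpotent derivation of $\CC[y,z]$
    is generated by a coordinate.
  \item \label{kResidual} \textup{(Bhatwadekar and Dutta~\cite{BD})}
    If $f \in B$ is a coordinate of $\CC(x)[y,z]$ over $\CC(x)$ and
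    becomes a coordinate of $B/(x - \lambda)$ for every
    $\lambda \in \CC$, then $B = \CC[x,f,g]$ for some $g \in B$.
  \end{enumerate}
\end{theorem}

Whenever we consider a nonzero locally nilpotent derivation $D$ of a
polynomial ring $B$ in three variables, we will use the notation
\begin{equation} \label{eqData}
  A = \ker(D), \quad D = h \delta, \quad A \cap \delta(B) = c A,
  \quad \delta(r) = c.
\end{equation}
Here $\delta$ is irreducible, $h$ and~$c$ are nonzero elements of $A$,
and $r \in B$. We are free to add an element of $A$ to~$r$.

\begin{defi} \label{dFibered}
  In the situation~\eqref{eqData}, we say that $D$ is \textbf{fibered}
  over a coordinate~$x$ of $B$ if $h,c \in \CC[x]$ and $A = \CC[x,P]$
  for some $P$. In this case a root $\lambda \in \CC$ of~$c$ is called
  \textbf{straight} if there is a univariate polynomial $\varphi$ such
  that $r - \varphi(P)$ becomes a coordinate of $B/(x - \lambda)$.
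\end{defi}

The following is a form of the known criteria for triangularizability
(compare~\cite{Daigle,EO}). We include the short proof.

\begin{prop} \label{pSufficient}
  In the situation~\eqref{eqData}, assume that~$c$ is constant, or
  that $D$ is fibered and all roots of~$c$ are straight. Then $D$ is
  triangularizable.
\end{prop}

\begin{proof}
  If~$c$ is constant, then $B = A[r]$ by~\eqref{eqSlice}. Writing
  $A = \CC[u,v]$, we see that $D$ is triangular in the coordinates
  $u,v,r$.

  In the second case, interpolation gives an element
  $\varphi(x,P) \in A$ such that $r - \varphi(x,P)$ becomes a
  coordinate of $B/(x - \lambda)$ for all roots $\lambda$ of~$c$ at
  once. Replace~$r$ by this difference. Since $B_c = \CC[x]_c[P,r]$,
  the element~$r$ is also a coordinate modulo $x - \lambda$ for all
  other~$\lambda$, and over $\CC(x)$. So $B = \CC[x,r,g]$ by
  Theorem~\ref{tKnown}\eqref{kResidual}. The equality
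  $\CC(x)[r][g] = \CC(x)[r][P]$ implies $g = \alpha P + \beta$ with
  $\alpha \in \CC(x)$ and $\beta \in \CC(x)[r]$. Hence
  \[
  \delta(g) = c \cdot \partial \beta/\partial r \in \CC(x)[r] \cap B =
  \CC[x,r].
  \]
  As $h,c \in \CC[x]$, the derivation $D$ is triangular in $x,r,g$.
\end{proof}

\section{Triangular chains} \label{sFlags}

Let $D = h \delta$ be a nonzero, stably triangularizable derivation of
$R = \CC[x_1,\ldots,x_n]$, with $\delta$ irreducible. We abbreviate
$t_1,\ldots,t_m$ by~$t$ and fix a triangular coordinate system
$X_1,\ldots,X_N$ of $R[t]$. This gives the chain of subalgebras
\begin{equation} \label{eqChain}
  C_i := \CC[X_1,\ldots,X_i] \qquad (i = 0,\ldots,N),
\end{equation}
all of which are factorially closed in $R[t]$. Let $\ell < N$ be
maximal with $D(C_\ell) = 0$. The next lemma says that certain
polynomials determined by $D$ must lie in $C_\ell$, however the
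coordinate system was chosen.

\begin{lemma} \label{lChain}
  In the above situation, let $c \in R$ divide all elements of
  $\ker(\delta) \cap \delta(R)$. Then $h,c \in C_\ell$, and
  $\delta(X_i) \in C_{i-1}$ for all~$i$.
\end{lemma}

\begin{proof}
  If $\delta(X_i) \ne 0$, then $h \cdot \delta(X_i)$ is a nonzero
  element of $C_{i-1}$, so both factors lie in $C_{i-1}$. For
  $i = \ell + 1$ we obtain $h \in C_\ell$ and
  $0 \ne \delta(X_{\ell+1}) \in C_\ell$. In particular,
  $\delta^2(X_{\ell+1}) = 0$. So the coefficients of
  $\delta(X_{\ell+1})$, as a polynomial in~$t$, lie in
  $\ker(\delta) \cap \delta(R)$. It follows that~$c$ divides
  $\delta(X_{\ell+1})$, and therefore $c \in C_\ell$.
\end{proof}

This already gives an obstruction in every dimension.

\begin{prop} \label{pHessian}
  Let $D = h \delta$ be a nonzero locally nilpotent derivation of
  $R = \CC[x_1,\ldots,x_n]$ with $\delta$ irreducible. If~$h$ has a
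  nondegenerate critical point, then $D$ is not stably
  triangularizable.
\end{prop}

\begin{proof}
  Assume the contrary, and let $p \in \CC^n$ be the critical point.
  Regard~$h$ as a function on $\CC^{n+m}$. Its Hessian at $(p,0)$ is a
  bilinear form on the tangent space that does not depend on
  coordinates. The kernel of this form is given by
  $d x_1 = \cdots = d x_n = 0$. Since $h \in C_\ell$, the kernel
  contains the subspace given by $d X_1 = \cdots = d X_\ell = 0$. So
  at $(p,0)$, every $d x_i$ is a linear combination of
  $d X_1,\ldots,d X_\ell$. Setting $t = 0$ in $X_1,\ldots,X_\ell$, we
  obtain invariants in $R$ whose differentials span the cotangent
  space at~$p$. Thus $\ker(D) \subseteq R$ has transcendence
  degree~$n$, which contradicts $D \ne 0$.
\end{proof}

From here on we concentrate on three variables.

\begin{prop} \label{pFibered}
  In the situation~\eqref{eqData}, assume that $D$ is stably
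  triangularizable and that~$c$ is not constant. Then $D$ is fibered
  over a coordinate~$x$ that lies in $C_\ell$.
\end{prop}

\begin{proof}
  Write $A = \CC[u,v]$. We first show that $A \not\subseteq C_\ell$.
  Otherwise there are inclusions
  $A \subseteq C_\ell \subseteq A[t] \subseteq B[t]$, which induce
  morphisms of affine spaces
  \[
  \Spec(B[t]) \longrightarrow \Spec(A[t]) \longrightarrow
  \Spec(C_\ell) \longrightarrow \Spec(A).
  \]
  The composition of the last two is a projection. Hence the last
  morphism is a submersion at every point in the image of
  $\Spec(A[t])$. The composition of the first two is a projection as
  well, so $\Spec(B[t]) \to \Spec(A)$ is a submersion. This means that
  $d u$ and $d v$ are linearly independent at every point of $\CC^3$.
  The derivation $f \mapsto \det \partial(u,v,f)$, formed with the
  Jacobian matrix, therefore has no zeros. It annihilates~$u$ and~$v$,
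  so it is proportional to $\delta$ over $\Quot(B)$. Both derivations
  are irreducible, so they differ by a constant factor. Now
  Theorem~\ref{tKnown}\eqref{kFree} gives $1 \in \delta(B)$, although
  $c$ is not constant.

  So there is an $i > \ell$ such that $\partial/\partial X_i$ does not
  annihilate $A$. A general line in $\Spec(B[t])$ parallel to the
  $X_i$-axis is then mapped nonconstantly to the plane $\Spec(A)$. By
  Lemma~\ref{lChain}, the nonconstant polynomial $g := h c \in A$ lies
  in $C_\ell$, so it is constant on each such line. Consequently, all
  but finitely many fibers of $g\colon \Spec(A) \to \CC$ are smooth
  and receive a nonconstant morphism from $\CC$. Each of these fibers
  has a component isomorphic to $\CC$.

  By Theorem~\ref{tKnown}\eqref{kAMS} we may write $A = \CC[x,P]$ in
  such a way that one of these components is given by $x = 0$. On the
  components that lie in other fibers of~$g$, the function~$x$ has no
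  zero, so it is constant. Thus~$g$ is constant on infinitely many of
  the lines $x = \lambda$, which implies $g \in \CC[x]$. It follows
  that $h,c \in \CC[x]$. Moreover, the linear factors of~$g$ lie in
  $C_\ell$, so $x \in C_\ell$. Finally, if $c(\lambda) \ne 0$, then
  by~\eqref{eqSlice} the ring $B/(x - \lambda)$ is a polynomial ring
  in $P$ and~$r$. So~$x$ is a coordinate of $B$ by
  Theorem~\ref{tKnown}\eqref{kVariable}.
\end{proof}

\section{Degenerate fibers} \label{sFibers}

We keep the hypotheses of Proposition~\ref{pFibered} and the
chain~\eqref{eqChain}. So
\[
B = \CC[x,y,z], \quad A = \CC[x,P], \quad \delta(r) = c \in \CC[x],
\quad x \in C_\ell.
\]
Our aim is to show that a given root of~$c$ is straight. After a
translation of~$x$ we may assume that this root is~$0$, so
$c = x^e c_0$ with $e \ge 1$ and $c_0(0) \ne 0$. A bar will denote the
residue class in $B[t]/(x) = \CC[y,z,t]$.

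Being irreducible, $\delta$ induces a nonzero locally nilpotent
derivation of $\CC[y,z]$. By Theorem~\ref{tKnown}\eqref{kRentschler}
its kernel is $\CC[w]$, with~$w$ a coordinate. Both $\ov{P}$ and
$\ov{r}$ lie in this kernel, so they are polynomials in~$w$. Since $A$
is factorially closed, we have $A \cap x B = x A$, and so $\ov{P}$ is
not constant. Furthermore,
\begin{equation} \label{eqNotIn}
  \ov{r} \notin \CC[\ov{P}].
\end{equation}
Indeed, if $\ov{r} = \varphi(\ov{P})$, then $\delta$ would map
$(r - \varphi(P))/x \in B$ to $c/x \in A$, which does not lie in
$c A$. By subtracting a polynomial in $P$ from~$r$, we may assume that
$\ov{r}$ has minimal degree in $\ov{r} + \CC[\ov{P}]$. Then
\begin{equation} \label{eqDegrees}
  n := \deg_w(\ov{P}) \quad \text{does not divide} \quad
  d := \deg_w(\ov{r}).
\end{equation}
In particular, $n \ge 2$ and $d \ge 1$. We will prove that $d = 1$.

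With $\mathcal{O} := \CC[x]_{(x)}$, consider the polynomial ring
\[
S := \mathcal{O}[P,r,t] \subseteq \mathcal{O} \otimes_{\CC[x]} B[t].
\]
On $S$ we have $\delta = c \cdot \partial/\partial r$, and
$B[t] \subseteq S[x^{-1}]$ by~\eqref{eqSlice}. Reducing the above
inclusion modulo~$x$ gives the homomorphism
\[
\theta\colon S/x S = \CC[P,r,t] \longrightarrow \CC[y,z,t], \qquad
P \mapsto \ov{P}, \quad r \mapsto \ov{r},
\]
whose image lies in $\CC[w,t]$. Since $\ov{r}$ is integral over the
normal ring $\CC[\ov{P}]$, the kernel of $\theta$ is generated by its
minimal polynomial $\Phi \in \CC[P,r]$. This is monic in~$r$, and
$\deg_r(\Phi) \ge 2$ by~\eqref{eqNotIn}.

\begin{lemma} \label{lSubalgebra}
  There is a subalgebra $E \subseteq \CC[P,r,t]$ such that
  \begin{enumerate}
  \item \label{sStable} $E$ is stable under $\partial/\partial r$,
  \item \label{sInjective} the restriction of $\theta$ to $E$ is
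    injective, and
  \item \label{sContains} $w \in \theta(E)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $C_\ell \subseteq A[t] \subseteq S$. On the other hand,
  $B[t] \not\subseteq S$ since $\theta$ is not surjective. So there is
  a~$j$ with $\ell \le j < N$ such that
  \[
  C_j \subseteq S \quad \text{and} \quad X_{j+1} \notin S.
  \]
  Let $E$ be the image of $C_j$ in $S/x S$. Since $x \in C_j$ and
  $B[t] = C_j[X_{j+1},\ldots,X_N]$, the ring $\CC[y,z,t]$ is a
  polynomial ring over $C_j/x C_j$. In particular, the composition
  \[
  C_j/x C_j \longrightarrow S/x S \stackrel{\theta}{\longrightarrow}
  \CC[y,z,t]
  \]
  is injective, and its image $\theta(E)$ is factorially closed. This
  proves~\eqref{sInjective}. It also shows that
  $C_j \cap x S = x C_j$, and hence $C_j \cap x^e S = x^e C_j$.

  Let $f \in S$ be an element with $\delta(f) \in C_j$. Since
  $\delta(f) = x^e c_0 \cdot \partial f/\partial r$, the last equality
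  yields $c_0 \cdot \partial f/\partial r \in C_j$. As $c_0(0) \ne 0$,
  we conclude:
  \begin{equation} \label{eqDerivative}
    f \in S, \ \delta(f) \in C_j \quad \Longrightarrow \quad
    \frac{\partial}{\partial r}(f + x S) \in E.
  \end{equation}
  By Lemma~\ref{lChain} this applies to every $f \in C_j$, which
  proves~\eqref{sStable}.

  For~\eqref{sContains}, choose~$k$ minimal with $x^k X_{j+1} \in S$,
  and let $\Psi \in \CC[P,r,t]$ be the residue class of this element.
  We have $k \ge 1$, so $\theta(\Psi) = 0$, and $\Psi \ne 0$ by the
  minimality of~$k$. Hence $\Psi = \Phi U$ with $U \ne 0$, and
  therefore $\partial \Psi/\partial r \ne 0$. By Lemma~\ref{lChain} we
  have $\delta(x^k X_{j+1}) \in C_j$, so~\eqref{eqDerivative} shows
  that $\partial \Psi/\partial r \in E$. It follows
  from~\eqref{sInjective} that
  \[
  \theta(\partial \Psi/\partial r) = \theta(\partial \Phi/\partial r)
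  \cdot \theta(U)
  \]
  is a nonzero element of $\theta(E)$. The factor
  $\theta(\partial \Phi/\partial r)$ is a polynomial in~$w$. If it
  were a constant $\gamma$, then $\Phi$ would divide
  $\partial \Phi/\partial r - \gamma$, whose degree in~$r$ is
  $\deg_r(\Phi) - 1 \ge 1$. This is impossible. So some $w - \mu$ with
  $\mu \in \CC$ divides a nonzero element of $\theta(E)$, and we
  obtain $w \in \theta(E)$.
\end{proof}

The triangular coordinate system is not needed any more. The rest of
the argument uses only the three properties of $E$.

\begin{prop} \label{pStraight}
  In the above situation we have $d = 1$. So the root~$0$ of~$c$ is
  straight.
\end{prop}

\begin{proof}
  We identify $\CC[P,t]$ with its isomorphic image $\CC[\ov{P},t]$
  under $\theta$, and write $F$ for its field of fractions. Then
  \begin{equation} \label{eqDegreeF}
    [F(w) : F] = n \ge 2.
  \end{equation}
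  Since $w \in \theta(E)$, it follows that
  $E \not\subseteq \CC[P,t]$. So $\partial/\partial r$ restricts to a
  nonzero locally nilpotent derivation of $E$, with kernel
  $E_0 := E \cap \CC[P,t]$. Choose a local slice $s \in E$. It has the
  form
  \[
  s = a r + b \quad \text{with} \quad 0 \ne a \in E_0, \ b \in
  \CC[P,t].
  \]
  Set $L := \Quot(E_0) \subseteq F$ and
  $\sigma := \theta(s) = a \ov{r} + b$. Since $\theta$ is injective on
  $E$, the element $\sigma$ is transcendental over $L$.
  By~\eqref{eqSlice} we have $\theta(E) \subseteq L[\sigma]$. So~$w$
  is a polynomial in $\sigma$ over $L$, whose degree~$q$ is positive
  because $w \notin F$. Consequently $\ov{P}$, $\ov{r}$ and
  $b = \sigma - a \ov{r}$ lie in $L[\sigma]$, and
  \[
  \deg_\sigma(\ov{P}) = n q, \qquad \deg_\sigma(\ov{r}) = d q.
  \]

  Consider the field $M := L(\ov{P},b) \subseteq F \cap L(\sigma)$.
  Since $\sigma = a \ov{r} + b$, we have $L(\sigma) = M(w)$. The
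  degree of~$w$ over $M$ is at most~$n$ since $\ov{P} \in M$, and it
  is at least~$n$ by~\eqref{eqDegreeF}. Hence
  \[
  [L(\sigma) : M] = n, \qquad [M : L(\ov{P})] = q, \qquad
  [L(w) : L(\ov{P})] = n.
  \]
  As $\ov{P}$ is a polynomial in $\sigma$, the place $\sigma = \infty$
  of $L(\sigma)$ is totally ramified over $L(\ov{P})$. So in all
  intermediate extensions, the ramification index at this place equals
  the degree. This has two consequences.

  First, $\deg_\sigma$ takes only multiples of~$n$ as values on
  $M \setminus \{0\}$. Second, $L(\sigma)$ is the compositum of $M$
  and $L(w)$, whose ramification indices over $L(\ov{P})$ are~$q$
  and~$n$. In characteristic~$0$, the ramification index in a
  compositum is the least common multiple of the two indices
  (Abhyankar's lemma, see~\cite[Theorem~3.9.1]{Stichtenoth}). So
  $n q = \operatorname{lcm}(n,q)$, i.e., $n$ and~$q$ are coprime.
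  (This step is a form of Engstrom's theorem~\cite{Engstrom} on
  composite polynomials.)

  Now assume that $d q > 1$. Then $b = \sigma - a \ov{r} \in M$ has
  degree $d q$, so~$n$ divides $d q$ and therefore~$d$. This
  contradicts~\eqref{eqDegrees}. Hence $d = 1$, and $\ov{r}$ is a
  coordinate of $\CC[y,z]$ because~$w$ is one.
\end{proof}

\section{Actions on three-space} \label{sMain}

We can now assemble the main result.

\begin{theorem} \label{tMain}
  For a nonzero locally nilpotent derivation $D$ of $\CC[x,y,z]$, the
  following statements are equivalent.
  \begin{enumerate}
  \item \label{mTriangular} $D$ is triangularizable.
  \item \label{mAutomorphism} For some $m \ge 0$, the automorphism
    $\exp(D) \times \id$ of $\CC^3 \times \CC^m$ is conjugate, by a
    polynomial automorphism, to a triangular automorphism.
  \item \label{mStable} $D$ is stably triangularizable.
  \item \label{mCriterion} With the notation~\eqref{eqData},
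    either~$c$ is constant, or $D$ is fibered over some coordinate and
    all roots of~$c$ are straight.
  \end{enumerate}
\end{theorem}

\begin{proof}
  It is clear that~\eqref{mTriangular} implies~\eqref{mAutomorphism}.
  Assume~\eqref{mAutomorphism}. Then $\CC[x,y,z,t]$ has a coordinate
  system $X_1,\ldots,X_N$ in which $\psi := \exp(D)$ satisfies
  $\psi(X_i) \in a_i X_i + \CC[X_1,\ldots,X_{i-1}]$ with
  $a_i \in \CC$. Since $\psi - \id$ is a locally nilpotent linear map,
  all $a_i$ are equal to~$1$. So
  \[
  D(X_i) = \sum_{k \ge 1} \frac{(-1)^{k-1}}{k} (\psi - \id)^k(X_i) \in
  \CC[X_1,\ldots,X_{i-1}],
  \]
  which gives~\eqref{mStable}. By Propositions~\ref{pFibered}
  and~\ref{pStraight}, \eqref{mStable} implies~\eqref{mCriterion}. By
  Proposition~\ref{pSufficient}, \eqref{mCriterion}
  implies~\eqref{mTriangular}.
\end{proof}

So every example of a non-triangularizable action on $\CC^3$ is also
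an example of an action that is not stably triangularizable. Extending
it trivially gives such an action on $\CC^n$ for every $n \ge 3$. The
three examples below violate~\eqref{mCriterion} in different ways.

\begin{ex} \label{exBass}
  The action of Bass~\cite{Bass} is given by
  \[
  D = (x z + y^2) \Bigl(x \frac{\partial}{\partial y} - 2 y
  \frac{\partial}{\partial z}\Bigr),
  \]
  and $\exp(D)$ is Nagata's automorphism. Here $c = x$ and
  $h = x z + y^2$ are algebraically independent, so $D$ is not
  fibered. Hence Nagata's automorphism is not stably conjugate to a
  triangular one. In this case we could also have used
  Proposition~\ref{pHessian}. That proposition applies as well to the
  derivation
  $(x_1 x_3 + x_2 x_4) (x_2\, \partial/\partial x_3 - x_1\,
  \partial/\partial x_4)$, whose exponential is Anick's automorphism
  of $\CC^4$.
\end{ex}

\begin{ex} \label{exRank}
  Freudenburg~\cite{Fr98} constructed a $\Ga$-action on $\CC^3$ whose
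  invariant ring contains no coordinate. Both alternatives in
  Theorem~\ref{tMain}\eqref{mCriterion} provide an invariant
  coordinate, so no such action is stably triangularizable.
\end{ex}

\begin{ex} \label{exLines}
  This example is of the type studied by Daigle~\cite{Daigle}. Set
  $r := y^2 - x z$, $P := y + r^2$, and
  \[
  D := -2 x r \frac{\partial}{\partial y} - (1 + 4 y r)
  \frac{\partial}{\partial z}.
  \]
  Then $D(x) = D(P) = 0$ and $D(r) = x$. Since
  $\CC[x^{\pm 1},y,z] = \CC[x^{\pm 1},P,r]$, the derivation $D$ is
  locally nilpotent. It is irreducible, and its kernel is $\CC[x,P]$
  because $P$ is not constant modulo~$x$. The fixed point scheme is
  given by the ideal
  \[
  (x r,\ 1 + 4 y r) = (x,\ 1 + 4 y^3),
  \]
  so it consists of three parallel lines. In particular, $1$ is not in
  the image of $D$, and we have $c = x$. Thus $D$ is fibered over~$x$.
  Modulo~$x$ we have $\ov{P} = y + y^4$ and $\ov{r} = y^2$. No
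  polynomial $y^2 - \varphi(y + y^4)$ has degree~$1$, so the root~$0$
  is not straight. Therefore $D$ is not stably triangularizable,
  although it has the same fixed point scheme as the triangular
  derivation $x\, \partial/\partial y + (1 + 4 y^3)\,
  \partial/\partial z$.
\end{ex}

\begin{rem} \label{rOpen}
  The classification uses Theorem~\ref{tKnown} and is limited to three
  variables. For $n \ge 4$ we do not decide whether every stably
  triangularizable action on $\CC^n$ is triangularizable. Moreover,
  all our examples have fixed points, and we do not know whether every
  action without fixed points is stably triangularizable.
\end{rem}

\end{document}
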